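# Strong factorization in every dimension: the local game, a numerical criterion, and the failure of Algorithm A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oda's strong factorization conjecture is known in dimension at most three. We prove three results about ordinary, unweighted blow-ups in higher dimension. First, the subdividing player wins Karu's local factorization game in every dimension, so that game cannot yield a counterexample. Second, a strong factorization exists if and only if some weak factorization satisfies a single inequality between log discrepancies. Third, the algorithm proposed by Da Silva and Karu for proving the conjecture can run forever in dimension ten.

## 1. Introduction

Kottke [Ko] associates a blow-up $[M;\mathcal R]$ to each refinement $\mathcal R$ of the monoidal complex of a manifold with generalized corners. For smooth complexes, the classical radial blow-up of a boundary face corresponds to a *star subdivision* [KM]. This operation inserts the ray through the sum of the generators of a cone. It is natural to ask whether any two smooth blow-ups of $M$ become equal after further classical blow-ups. For fans this is the following problem from 1978.

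**Oda's conjecture.** Two smooth fans with the same support have a common refinement obtained from each by star subdivisions.

The best previous results are as follows.

* The two fans are joined by a *zigzag*, meaning a sequence of star subdivisions and their inverses (Włodarczyk [W], Morelli [Mo]).
* The conjecture holds locally along a prescribed ray with rationally independent coordinates (Christensen [Ch] in dimension three, Karu [Ka] in general).
* It holds if weighted blow-ups are allowed (Adiprasito–Pak [AP]).
* It holds in dimension three (Tschinkel–Zhang [TZ]).
* Da Silva and Karu [DK] gave a procedure, Algorithm A, which applies in every dimension and whose termination would prove the conjecture. They conjectured that it always terminates and proved special cases.

### The local game

A *position* is a pair $(\sigma,\sigma')$ of smooth $n$-dimensional cones, in a lattice of rank $n$, whose interiors meet. Player A star subdivides one of the two cones. Player B replaces that cone by a maximal cone of the subdivision whose interior meets the other cone. Player A wins when $\sigma=\sigma'$.

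Karu [Ka] points out that Oda's conjecture would give A a winning strategy, so a win for B would disprove it. His theorem covers the case where B follows a generic ray announced in advance. To my knowledge the game was open for $n\ge4$.

**Theorem 1.** *In every dimension and from every position, A can force a win in a bounded number of moves, subdividing only two-dimensional faces.*

### A global criterion

For a smooth fan $\Sigma$, let $A_\Sigma$ be the function that is linear on each cone and equals $1$ on each primitive ray generator. This is the log discrepancy function of the toric variety. For a zigzag $Z=(\Sigma_0,\dots,\Sigma_m)$ put
$$\psi_Z=\tfrac12\Big(A_{\Sigma_0}+A_{\Sigma_m}-\sum_{k=1}^m\big|A_{\Sigma_k}-A_{\Sigma_{k-1}}\big|\Big).$$

**Theorem 2.** *Two smooth fans, of any dimension, have a common iterated star subdivision if and only if they are joined by a zigzag $Z$ with $\psi_Z>0$ away from the origin. If all centres of such a zigzag are two-dimensional, Algorithm A terminates on it.*

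For example, two iterated star subdivisions $\Sigma',\Sigma''$ of $\Sigma$ have a common iterated star subdivision whenever $A_{\Sigma'}+A_{\Sigma''}>A_\Sigma$ away from the origin.

### Algorithm A

A *valley* in a zigzag is a fan $\Sigma$ both of whose neighbours are subdivisions of it. Suppose all centres are *edges* (two-dimensional cones), and let $e,f$ be the centres at a valley. Algorithm A removes the valley by one of three rules.

* If $e=f$, cancel the two steps.
* If $e=\{w_1,w_2\}$, $f=\{w_1,w_3\}$ and $\langle w_1,w_2,w_3\rangle\in\Sigma$, follow $e$ by $f$ and then by $\{w_1+w_2,w_3\}$. Follow $f$ by $e$ and then by $\{w_1+w_3,w_2\}$. The two resulting fans are equal.
* Otherwise, commute the two steps.

It stops when no valley remains.

**Theorem 3.** *For every $n\ge10$ there are two finite sequences of edge subdivisions of one smooth $n$-dimensional cone on which Algorithm A never stops, in whatever order the valleys are treated.*

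**What is not proved.** I do not settle Oda's conjecture for $n\geq4$. The strategy in Theorem 1 may ask for incompatible subdivisions in neighbouring cones. Theorem 3 leaves the termination of Algorithm A open in dimensions $3$ to $9$.

**Ideas taken from elsewhere.** Bounding the coordinates of a fixed vector goes back to [Ka]. The induction on this bound, and the words "cap" and "top", come from [TZ]. Lemma 2.1 is the argument of De Concini and Procesi [DP]. Lemma 2.2 is a one-cone version, in any dimension, of the adaptation procedure in [TZ, §4]. Section 5 uses two-sided Rauzy induction, for which see [DoP].

## 2. Cutting a cone along a hyperplane

In §§2–3 the lattice $N$ has rank $n$ and all linear forms are integral. Write a smooth $n$-dimensional cone as $\sigma=\langle w_1,\dots,w_n\rangle$, and call the dual basis $x_1,\dots,x_n$ its *coordinates*.

The *move* $(i,j)$ subdivides the edge $\langle w_i,w_j\rangle$. If B keeps the half $x_i\ge x_j$, we say that $i$ *wins*. The only changes are then
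$$w_j\mapsto w_i+w_j,\qquad x_i\mapsto x_i-x_j.\tag{1}$$

A form $\ell$ is *mixed* on a cone if it takes both positive and negative values there. An unmixed form stays unmixed under moves. We write $a_k=\ell(w_k)$. For a fixed primitive $u\in N$ we write $u=\sum c_kw_k$, and call $\max|c_k|$ the *cap* of $\sigma$.

The next two lemmas hold whatever B replies.

**Lemma 2.1.** *Finitely many moves inside a given face make $\ell$ unmixed on that face.*

*Proof.* Consider only indices of the face. Call $k$ *extreme* if $a_k$ is the largest or the smallest value.

A move on two indices whose values have opposite signs replaces one generator by a generator whose value lies strictly between the extremes. Hence the pair
$$(\max a_k-\min a_k,\ \text{number of extreme indices})\tag{2}$$
does not increase lexicographically. It decreases if the replaced generator was extreme. While $\ell$ is mixed, play a largest value against a smallest one. ∎

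**Lemma 2.2.** *Let $M\geq1$ and $|\ell(u)|\le M$.*

*(a) If the cap is at most $M$, finitely many moves make $\ell$ unmixed and keep the cap at most $M$.*

*(b) If the cap is less than $M$, this can be done so that every new coordinate $y$ satisfies $|y(u)|<M$ or $y=\pm\ell$.*

*Proof.* Suppose $\ell$ is mixed. Choose $i,j$ with $a_i$ largest, $a_j$ smallest and, subject to this, $|c_i-c_j|$ least. Append $|c_i-c_j|$ to (2) as a third entry. We give a move that decreases this triple or makes $\ell$ unmixed.

If $|c_i-c_j|<M$, play $(i,j)$. Otherwise, after replacing $u$ by $-u$ if necessary, we have $c_i-c_j\ge M$. Then $c_i\ge0\ge c_j$.

*Case 1: $a_kc_k<0$ for some $k$.* Suppose $a_k>0>c_k$, and play $(j,k)$. The cap does not increase, since $c_j,c_k\le0$. If $k$ wins, the extreme generator $w_j$ is replaced and (2) decreases. If $j$ wins, (2) does not increase, while $c_i-c_j$ drops by $|c_k|$ and stays nonnegative. If instead $a_k<0<c_k$, play $(i,k)$ and argue in the same way.

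*Case 2: $a_kc_k\ge0$ for all $k$.* Then
$$M\ge\ell(u)=\sum a_kc_k\ge a_ic_i+a_jc_j\ge c_i-c_j\ge M,$$
so equality holds throughout. Play $(i,j)$. This proves (a).

In (b), the cap stays below $M$ until Case 2 occurs. At that moment $c_i,c_j\ne0$. The equalities therefore give $a_i=1$, $a_j=-1$, and $a_kc_k=0$ for all other $k$. Any other $k$ with $a_k\neq0$ would be extreme and have $c_k=0$, contradicting the minimality of $|c_i-c_j|$. So $\ell=x_i-x_j$, and the move $(i,j)$ finishes the process. ∎

## 3. Proof of Theorem 1

Call a position *bad* if A cannot force a win from it in a bounded number of moves of the form $(i,j)$. From a bad position, every move has a legal reply that is again bad. We let B always reply in this way. Thus whichever moves we choose, we stay among bad positions.

Suppose a bad position exists, and let $n$ be the least dimension in which one does. Clearly $n\ge2$.

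### 3.1. Cap one

Fix a primitive $u$, and let $\pi:N\to N/\mathbb Zu$ be the projection. Call $\sigma$ *upright* if $u=\pm w_p$ or $u=w_p-w_q$ for some $p,q$. In that case $\pi(\sigma)$ is a smooth cone of dimension $n-1$. Each generator of $\sigma$ maps to $0$ or to a generator of $\pi(\sigma)$.

**Lemma 3.1.**

*(a) A cone of cap one can be made upright.*

*(b) Let $\sigma$ be upright. Any move on $\pi(\sigma)$ lifts to one or two moves on $\sigma$, ending in an upright cone that projects onto one of the two halves. If $u$ is a generator, then it and its dual coordinate are unchanged.*

*(c) If both cones of a position are upright, such lifts make their projections equal.*

*Proof.* (a) Play pairs with $c_i=c_j\ne0$. Each such move removes one nonzero coefficient.

(b) If both generators of the edge have unique lifts, play these lifts. Their coefficients are $0$.

Otherwise $u=w_p-w_q$ and the edge is $\langle\pi w_p,\pi w_k\rangle$. Play $(p,k)$, and if $k$ wins, also play $(q,k)$. The triple $(w_p,w_q,w_k)$ becomes one of
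$$(w_p,\ w_q,\ w_p+w_k),\qquad(w_p+w_k,\ w_q+w_k,\ w_k),\qquad(w_p+w_k,\ w_q,\ w_q+w_k).$$
Each has the required form.

(c) The projections always have overlapping interiors. So we may lift a winning strategy from dimension $n-1$. ∎

**Lemma 3.2.** *If $u$ is a generator of $\sigma'$ and $\sigma$ has cap one, then $(\sigma,\sigma')$ is not bad. In particular, the cones of a bad position have no common generator.*

*Proof.* Suppose the position is bad. Let $z$ be the coordinate of $\sigma'$ dual to $u$. By Lemma 2.2(a), make $z$ unmixed on $\sigma$ while keeping cap one. The interiors meet, so $z\ge0$ on $\sigma$. Now use Lemma 3.1 to make $\sigma$ upright with $\pi(\sigma)=\pi(\sigma')$.

Write $\sigma'=\langle u,v_2,\dots,v_n\rangle$, so that $z(v_k)=0$. The generators of $\sigma$ are vectors $v_k+m_ku$ with $m_k\ge0$, for $2\le k\le n$, together with one more vector. That vector is either $u$ or some $v_p+(m_p+1)u$.

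Hence $\sigma$ is obtained from $\sigma'$ by operations (1). Namely, add $u$ to each $v_k$ exactly $m_k$ times and then, if necessary, add $v_p+m_pu$ to $u$. When A plays these moves on $\sigma'$, the only legal reply is the half containing $\sigma$. So A wins, a contradiction.

For the last statement, take $u$ to be the common generator. ∎

**Lemma 3.3.** *A position in which both cones have cap one is not bad.*

*Proof.* Suppose it is bad. Make both cones upright with the same projection. By Lemma 3.2, as long as they remain upright, neither has $\pm u$ as a generator and they share no generator.

Choose a form $z$ with $z(u)=1$. For each generator $b$ of the common projection put
$$I_b=\{z(y')-z(y):y\in\sigma,\ y'\in\sigma',\ \pi y=\pi y'=b\}.$$
The fibre of either cone over $b$ is a generator, or the segment between two generators differing by $u$. So $I_b$ is an interval with integer endpoints, and $0\notin I_b$.

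The fibre over $\sum t_bb$ is the corresponding Minkowski combination of these fibres. Since the interiors of the cones meet, some $I_b$ is positive and some is negative.

Take $b$ with the largest right endpoint and $b'$ with the smallest left endpoint. Lift the move $(b,b')$ first to $\sigma$ and then to $\sigma'$. The projections must overlap, so they are again equal.

One of $b,b'$ has disappeared, and the intervals of the retained generators can only shrink. The new interval lies in $I_b+I_{b'}$, hence strictly between the two extreme endpoints. So the analogue of (2) for the intervals decreases. This step can be repeated forever, which is impossible. ∎

### 3.2. Larger caps

Choose a bad position and a primitive $u$ for which the larger of the two caps, $M$, is as small as possible. By Lemma 3.3, $M\ge2$.

Call a coordinate $y$ *top* if $|y(u)|=M$. Let $\mathcal H$ consist of the top coordinates of the two cones and their negatives. Call a move $(i,j)$ *allowed* if $|c_i-c_j|<M$ or $x_i-x_j\in\mathcal H$. From now on we use only allowed moves. The caps then stay at most $M$, and all top coordinates stay in $\mathcal H$.

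A form that becomes a coordinate of a cone is mixed just before that move and unmixed ever after. So each form becomes a coordinate of each cone at most once. The two sets of top coordinates therefore change a bounded number of times. Pass to a bad position reached after the largest possible number of changes. From then on:

$$\text{the set of top coordinates of each cone never changes.}\tag{3}$$

By minimality of $M$, at least one cone has a top coordinate. Define faces $\kappa\subseteq\tau$ of $\sigma$ by
$$\tau=\langle w_k:|c_k|<M\rangle,\qquad \kappa=\langle w_k:0<|c_k|<M\rangle,$$
and define $\kappa'\subseteq\tau'$ in $\sigma'$ likewise.

The face $\tau$ is cut out by the top coordinates, so by (3) it can only shrink. Since $u$ is primitive, $\kappa\ne0$. Moreover:

$$\text{if a form $y$ vanishes on $\kappa$, then $M$ divides $y(u)$.}\tag{4}$$

Suppose that $\sigma$ has a top coordinate $x_v$. Then three operations are available.

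**Pushing.** Let $w_k\in\kappa$, with $c_k$ of the same sign as $c_v$. The move $(v,k)$ is allowed, and $k$ must win by (3). This replaces $w_v$ by $w_v+w_k$ and reverses the sign of $c_k$. It leaves $\tau$ and $\kappa$ unchanged.

**Free play in $\tau$.** After pushing, $c_kc_v\le0$ for every generator $w_k$ of $\tau$. Every move inside $\tau$ is then allowed. By inserting pushes we can therefore play any sequence of moves in $\tau$.

**Thinning.** If two top coordinates had $c_v=c_{v'}$, the allowed move $(v,v')$ would violate (3). So there are at most two top coordinates. If there are two, their values on $u$ are opposite. We can then push $w_v$ and $w_{v'}$ alternately by any fixed generator $w_k$ of $\kappa$. This replaces them by $w_v+tw_k$ and $w_{v'}+tw_k$, with $t$ as large as we like.

**Lemma 3.4.** *Let $\sigma$ have a top coordinate. Suppose that $|\ell(u)|\le M$, that $\ell\ge0$ on $\tau$, and that $\ell$ does not vanish identically on $\kappa$. Then pushes make $\ell\ge0$ on $\sigma$.*

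*Proof.* If there are two top coordinates, thin using a generator $w_k\in\kappa$ with $a_k>0$.

If there is only one, we may assume $c_v=M$. Push until $c_k\le0$ for all $k\ne v$. Then
$$Ma_v=\ell(u)+\sum_{k\ne v}|c_k|a_k>-M.$$
Since $a_v$ is an integer, $a_v\ge0$. ∎

**Lemma 3.5.** *Let $\sigma$ have a top coordinate $y$.*

*(a) By moves on $\sigma$ alone, we can make every coordinate of $\sigma'$ unmixed on $\tau$. Once this is done, $\kappa\subseteq\sigma'$.*

*(b) If in addition $y$ is unmixed on $\sigma'$, then some top coordinate of $\sigma'$ vanishes on this $\kappa$.*

*Proof.* (a) The first assertion follows from free play and Lemma 2.1. Suppose that a coordinate $y'$ of $\sigma'$ is then negative somewhere on $\kappa$. Lemma 3.4, applied to $-y'$, makes $y'\le0$ on $\sigma$. This is impossible, because the interiors of the cones meet.

(b) The set $\rho=\sigma'\cap\{y=0\}$ is a face of $\sigma'$ containing $\kappa$, and its span does not contain $u$. So some coordinate of $\sigma'$ vanishes on $\rho$ but not on $u$. By (4), that coordinate is top. ∎

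We now finish the proof in three steps.

*Step 1: both cones have a top coordinate.* Suppose $\sigma$ has a top coordinate $y$ and $\sigma'$ has none. By Lemma 2.2(b), allowed moves make $y$ unmixed on $\sigma'$. Lemma 3.5(b) then produces a top coordinate of $\sigma'$, contradicting (3).

*Step 2: $\tau\cap\tau'\ne0$ in every position we can reach.* Suppose $\tau\cap\tau'=0$. This property persists under further moves.

Assume first that $\sigma'$ has two top coordinates. Thinning gives a decreasing sequence of cones whose intersection is $\tau'$. By compactness we reach $\sigma'\cap\tau=0$, which contradicts Lemma 3.5(a). The same argument applies to $\sigma$.

So the cones have exactly one top coordinate each, say $y$ and $y'$. Apply Lemma 3.5(a). If $y'$ vanished on $\kappa$, we would have $\kappa\subseteq\tau\cap\tau'$. So $y'$ is positive somewhere on $\kappa$, and Lemma 3.4 makes it unmixed on $\sigma$. Now apply Lemma 3.5 with the cones exchanged. It gives $\kappa'\subseteq\sigma\cap\{y=0\}=\tau$, a contradiction.

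*Step 3: a common generator.* Among the reachable positions, choose one minimizing $d=\dim(\tau\cap\tau')$. By Steps 1 and 2, $1\le d<n$. Let $V$ be the span of $\tau\cap\tau'$. By minimality of $d$, this intersection spans $V$ in all later positions too.

Choose finitely many forms whose common kernel is $V$. By free play, make them unmixed on $\tau$ and on $\tau'$. Then $\tau\cap V$ and $\tau'\cap V$ are faces, and they form a position of the game in the lattice $N\cap V$.

By free play again, follow a winning strategy for this $d$-dimensional game. Every reply is legal in that game, because $\tau\cap\tau'$ continues to span $V$. We reach a bad position whose cones share a nonzero face. This contradicts Lemma 3.2 and proves Theorem 1. ∎

## 4. Proof of Theorem 2

A star subdivision decreases $A_\Sigma$ pointwise. So a zigzag that subdivides up to a fan $\Theta$ and then only coarsens has $\psi_Z=A_\Theta>0$. This proves necessity.

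For sufficiency, first note that the triangle inequality gives
$$\psi_Z\le A_{\Sigma_k}\quad\text{for every term $\Sigma_k$ of $Z$.}\tag{5}$$

Identify a cone with its set $F$ of generators. Write $v_F$ for their sum and $\Sigma_F$ for the star subdivision at $F$.

**Removing a valley.** If $F\subsetneq H$ are cones, then subdividing $H$ and then $F$ has the same effect as subdividing $F$ and then $\{v_F\}\cup(H\setminus F)$. Indeed, inside a cone $C\supseteq H$, both procedures give the maximal cones
$$(C\setminus\{f\})\cup\{v_H\},\qquad(C\setminus\{f,h\})\cup\{v_F,v_H\}\qquad(f\in F,\ h\in H\setminus F).$$
On the other cones, both just subdivide $F$.

Now consider a valley $\Sigma_F,\Sigma,\Sigma_G$. We define a common iterated star subdivision $\Theta$ of $\Sigma_F$ and $\Sigma_G$.

* If $F=G$, take $\Theta=\Sigma_F$.
* If $F\cap G=\emptyset$, or if $F\cup G$ is not a cone, the two subdivisions commute. Perform both.
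* Otherwise, subdivide $H=F\cup G$ first, and then those of $F,G$ that differ from $H$. The last two subdivisions commute, because $H$ is no longer a cone. By the previous paragraph, $\Theta$ can be reached from both $\Sigma_F$ and $\Sigma_G$.

When $F$ and $G$ are edges, we may instead let $\Theta$ be the fan prescribed by Algorithm A. In every case the new generators of $\Theta$ are $v_F$, $v_G$ and, only when $F\cap G\neq\emptyset$, possibly $v_H$.

Replace the valley by the path through $\Theta$. This changes $\psi_Z$ by
$$\delta=A_\Sigma+A_\Theta-A_{\Sigma_F}-A_{\Sigma_G}.$$

**We claim that $\delta\ge0$.** The function $\delta$ is linear on the cones of $\Theta$, so it suffices to check the generators.

* At a generator of $\Sigma$, all four terms equal $1$.
* At $v_F$ we have $A_\Theta=A_{\Sigma_F}=1$ and $A_\Sigma\ge A_{\Sigma_G}$. The point $v_G$ is symmetric.
* At $v_H$ the value is
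$$|H|+1-(|H|-|F|+1)-(|H|-|G|+1)=|F\cap G|-1\ge0.$$

**Termination.** Let $\psi>0$ be the function of the initial zigzag. By the claim and (5), every generator $v$ of every fan that ever appears satisfies $\psi(v)\le1$. The function $\psi$ is continuous, homogeneous and positive. So there are only finitely many such lattice points, say $R$.

Let $n_r$ be the number of terms of the zigzag with exactly $r$ generators. Removing a valley deletes its middle term, and all other terms added or deleted have more generators. So $(n_1,\dots,n_R)$ decreases lexicographically. The process therefore stops, and a zigzag without valleys is a strong factorization. ∎

**Example: changing the order of blow-ups.** In the cone $\langle u,w_1,\dots,w_m\rangle$, with coordinates $z,y_1,\dots,y_m$, subdivide all the edges $\{u,w_i\}$ in some order. *Any two orders have a common iterated star subdivision.*

To see this, note that each order cuts the cone along the hyperplanes where $z$ equals a partial sum of the $y_i$. Each has $A=\max(z,\sum y_i)$.

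Two orders that differ by exchanging adjacent indices $l,j$ have the same star subdivision at $u+w_l+w_j$. Let $s$ be the sum of the $y_i$ preceding both. That subdivision lowers $A$ by the length of $[z-y_l,z]\cap[s,s+y_j]$. So when $l$ is moved past any number of indices, these amounts total at most $y_l$.

Pass from one order to the other by insertion sort, which moves each index once, past earlier indices only. The first index with $y_l>0$ contributes nothing. Hence $\psi_Z>0$, and Theorem 2 applies.

## 5. Proof of Theorem 3

It suffices to treat $n=10$, since further generators can be adjoined and never used. The idea is that Algorithm A commutes left and right Rauzy induction. We choose an interval exchange for which a left step and a right step never cancel.

### 5.1. The interval exchange

Let $\theta=(\sqrt5-1)/2$, and let $T(y)=y+\theta \bmod 1$ on $[0,1)$. We use two classical facts, where $\|\cdot\|$ denotes distance to the nearest integer.

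* **(D1)** $\liminf_{k\to\infty}k\|k\theta\|=1/\sqrt5$.
* **(D2)** Any $k$ consecutive multiples of $\theta$ cut $\mathbb R/\mathbb Z$ into arcs shorter than $2/k$.

For (D2), let $F_r\le k<F_{r+1}$ be consecutive Fibonacci numbers. The three-distance theorem bounds the arcs by $\theta^{r-2}$, and $k\theta^{r-2}<\theta^{-3}/\sqrt5<2$.

The nine points of
$$P=\{(i+j\theta)/3\bmod1:\ 0\le i,j\le2\}$$
lie in distinct $T$-orbits. Cut $[0,1)$ at $P\cup\{1-\theta\}$ into ten half-open intervals. The map $T$ translates each of them.

Let $J$ be a half-open subinterval. The *itinerary* of $y\in J$ lists which of the ten intervals contain $y,Ty,T^2y,\dots$, stopping just before the first return to $J$. The *visit vector* of $y$, in $\mathbb Z^{10}$, counts these visits.

We define *good* intervals recursively, starting with $[0,1)$. Each good $J$ is divided into ten subintervals, called *pieces*. The itinerary is constant on each piece, and the ten visit vectors $w_k$ form a basis of $\mathbb Z^{10}$.

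Write $\lambda_k$ for the lengths of the pieces, and put $\sigma(J)=\langle w_1,\dots,w_{10}\rangle$. The *upper row* lists the pieces from left to right. The *lower row* lists them in the order of their images under the first return map. The pieces are the level sets of the visit vector, so all these data depend only on $J$.

Let $i,j$ be the first entries of the two rows, named so that $\lambda_i>\lambda_j$. Call $\{w_i,w_j\}$ the *left edge* of $J$. The *left step* deletes the initial segment of $J$ of length $\lambda_j$. Following the points that used to return in this segment shows that its effect is:

* $\lambda_i\mapsto\lambda_i-\lambda_j$ and $w_j\mapsto w_i+w_j$;
* in the row that began with $j$, the entry $j$ moves to just before $i$.

Thus $\sigma(J)$ is replaced by one half of its subdivision at the left edge. The *right edge* and the *right step* are the mirror images. We declare the results of both steps to be good.

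Both steps are always defined. We have $i\ne j$ because $T$ has no periodic points. Also, a step replaces one division point of the upper row by a preimage, or one division point of the lower row by an image. So the interior division points of the two rows stay in $\bigcup_{k\le0}T^kP$ and $\bigcup_{k\ge1}T^kP$ respectively. These sets are disjoint, so $\lambda_i\ne\lambda_j$.

Each step increases the sum of the ten return times. Return times to intervals of length at least $\varepsilon$ are bounded. Hence $|J|\to0$ along any infinite sequence of steps.

**Lemma 5.1.** *For every sufficiently short good interval, the left and right edges are different.*

*Proof.* Suppose they are equal. After relabelling, the upper row is $1\cdots2$ and the lower row is $2\cdots1$. Let $p,q$ be the return times of pieces $1,2$. Piece $1$ moves right by $s=|J|-\lambda_1$, and piece $2$ moves left by $t=|J|-\lambda_2$.

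Every other point of $J$ has return time at least $p+q$. To see this, suppose such a point returns at time $k$ with displacement $d>0$, so that $d<s$. Then $T^k$ maps the left endpoint into $J$, and $d\neq s$, so $k>p$. Now $T^{k-p}$ has displacement $d-s\in(-|J|,0)$. It therefore maps points near the right endpoint into $J$, and $k-p\ge q$. The case $d<0$ is symmetric.

The iterates of the pieces before their return are disjoint. Hence
$$1\ge p\lambda_1+q\lambda_2+(p+q)(|J|-\lambda_1-\lambda_2)=pt+qs.$$

Assume $\lambda_1>\lambda_2$; otherwise exchange the roles of the two pieces. Put $\eta=p(\lambda_1-\lambda_2)=p(t-s)$. Then $1-\eta\ge(p+q)s$, and so
$$\eta(1-\eta)\ \ge\ ps\cdot(p+q)(t-s)\ \ge\ p\|p\theta\|\cdot(p+q)\|(p+q)\theta\|.$$
As $|J|\to0$, the return times tend to infinity. By (D1), $\eta(1-\eta)\ge\frac15-o(1)$.

On the other hand, the itinerary is constant on piece $1$. So its interior contains no point of $T^{-k}P$ with $0\le k<p$. These points are the numbers $(i+r\theta)/3$, where $i\in\mathbb Z$ and $r$ runs over $3p$ consecutive integers. By (D2), $\lambda_1<2/(9p)$.

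Therefore $0<\eta<2/9$, and $\eta(1-\eta)<14/81<1/5$. This is a contradiction when $J$ is short. ∎

### 5.2. The zigzag

Fix a good interval $J^*$ so short that Lemma 5.1 applies to all its good subintervals. Apply left steps to $J^*$ to obtain $J_L$, and separately apply right steps to obtain $J_R$. Take enough steps that
$$J_L\cap J_R=\emptyset.$$

Perform the two corresponding sequences of edge subdivisions on the cone $\sigma(J^*)$. This gives a zigzag from a fan $\Sigma_L$, through $\sigma(J^*)$, to a fan $\Sigma_R$.

A *labelling* of a zigzag from $\Sigma_L$ to $\Sigma_R$ assigns to each term a good interval $J\subseteq J^*$ such that $\sigma(J)$ is a cone of that term. The two ends must carry $J_L$ and $J_R$. We also impose the following rule.

> Suppose a term carries $J$ and the *next* term is its subdivision at an edge $f$. If $f$ is not an edge of $\sigma(J)$, the next term also carries $J$. If it is, then $f$ is the right edge of $J$, and the next term carries the result of the right step. The same holds with *previous* and *left* in place of *next* and *right*.

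The initial zigzag is labelled. A zigzag without valleys cannot be, because the interval at its finest term would lie in both $J_L$ and $J_R$. So Theorem 3 follows from the next lemma.

**Lemma 5.2.** *A step of Algorithm A takes a labelled zigzag to a labelled zigzag.*

*Proof.* Consider a valley carrying $J$, with centre $e$ on its left and centre $f$ on its right.

If $e=f$, then by Lemma 5.1 this is not an edge of $\sigma(J)$. All three terms carry $J$, and cancelling preserves the labelling.

Let $e\ne f$. Starting from the left neighbour, the algorithm subdivides $f$. In the triangle case $e=\{w_1,w_2\}$, $f=\{w_1,w_3\}$, it then also subdivides $g=\{w_1+w_2,w_3\}$.

We show that these steps can be labelled according to the rule, and that together they delete the same length on the right as the original step $f$. The mirror argument applies from the right neighbour. The two routes then end at the same interval, which proves the lemma.

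*Case 1: $f$ is not an edge of $\sigma(J)$.* Then neither $f$ nor $g$ is an edge of the labelled cone of the left neighbour. Nothing is deleted.

*Case 2: $f$ is an edge of $\sigma(J)$ and $e$ is not.* Then $f$ gives the right step of $J$. The edge $g$ has no effect, since $w_1+w_2$ is not a generator of the labelled cone.

*Case 3: both are edges of $\sigma(J)$, and they are disjoint.* The left step does not alter the last entries of the rows, or their lengths or vectors. So $f$ is still the right edge, and it deletes the same length.

*Case 4: both are edges of $\sigma(J)$, and they share $w_1$.* The rows are $1\cdots3$ and $2\cdots1$, in some order. We must delete $\min(\lambda_1,\lambda_3)$ in total.

Suppose $\lambda_1<\lambda_2$. The left step gives piece $1$ the vector $w_1+w_2$, and leaves the last entries and their lengths unchanged. So $f$ is no longer an edge of the labelled cone, and $g$ is its right edge. That step deletes $\min(\lambda_1,\lambda_3)$.

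Suppose $\lambda_1>\lambda_2$. The left step turns the row $2\cdots1$ into $\cdots21$. Piece $2$ now has vector $w_1+w_2$, and piece $1$ has length $\lambda_1-\lambda_2$. The right edge is $f$, and there are two possibilities.

* If $\lambda_1-\lambda_2>\lambda_3$, the right step deletes $\lambda_3$. It also replaces $w_3$, so $g$ has no effect.
* Otherwise, the right step deletes $\lambda_1-\lambda_2$ and moves $1$ to just after $3$. The rows now end in $3$ and $2$, so the right edge is $g$. The two steps together delete
$$(\lambda_1-\lambda_2)+\min(\lambda_2,\ \lambda_3-\lambda_1+\lambda_2)=\min(\lambda_1,\lambda_3).$$

This proves the lemma, and with it Theorem 3. ∎

## References

[AP] K. Adiprasito, I. Pak, *All triangulations have a common stellar subdivision*, arXiv:2404.05930.

[Ch] C. Christensen, *Strong domination/weak factorization of three dimensional regular local rings*, J. Indian Math. Soc. 45 (1981).

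[DK] S. Da Silva, K. Karu, *On Oda's strong factorization conjecture*, arXiv:0911.4693.

[DP] C. De Concini, C. Procesi, *Complete symmetric varieties II*, Adv. Stud. Pure Math. 6 (1985).

[DoP] F. Dolce, D. Perrin, *Interval exchanges, admissibility and branching Rauzy induction*, arXiv:1305.0120.

[Ka] K. Karu, *Local strong factorization of birational maps*, arXiv:math/0303148.

[Ko] C. Kottke, *Blow-up in manifolds with generalized corners*, arXiv preprint, September 2015.

[KM] C. Kottke, R. B. Melrose, *Generalized blow-up of corners and fiber products*, Trans. Amer. Math. Soc. 367 (2015), 651–705.

[Mo] R. Morelli, *The birational geometry of toric varieties*, J. Algebraic Geom. 5 (1996).

[TZ] Y. Tschinkel, Z. Zhang, *Oda's conjecture in dimension 3*, arXiv:2612.15257.

[W] J. Włodarczyk, *Decomposition of birational toric maps in blow-ups and blow-downs*, Trans. Amer. Math. Soc. 349 (1997).
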